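\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumerate, a4wide, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Perm}{\mathsf{Perm}}
\newcommand{\Asso}{\mathsf{Asso}}
\newcommand{\Mult}{\mathsf{Mult}}
\newcommand{\LA}{\mathrm{LA}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\MX}{\mathrm{MX}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Ainf}{\mathrm{A}_\infty}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\rto}{\xrightarrow{r}}
\newcommand{\bto}{\xrightarrow{b}}
\newcommand{\defn}[1]{\textsl{#1}}
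\renewcommand{\thepart}{\Roman{part}}

\title{Minimal diagonals of permutahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the operadic diagonals of the permutahedra that have the fewest possible terms, without assuming that they are geometric.

In the first part, we study tight diagonals, which are the cellular sections of the sum map of a polytope, through the two-colored cycles that they contain.

In the second part, we prove that any diagonal on the cellular chains of the $(n-1)$-dimensional permutahedron has at least $2(n+1)^{n-2}$ terms, with equality exactly in the tight case. We then show that exactly four families of minimal diagonals are operadic. This removes the geometric hypothesis from a theorem of Delcroix-Oger, Laplante-Anfossi, Pilaud and Stoeckl. Minimality cannot be removed.

In the third part, we show that this rigidity extends to the operahedra but not to the multiplihedra. Among the operadic diagonals of the multiplihedra that respect the Tamari-type order, exactly three are geometric, one more than previously stated, and infinitely many are tight.
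\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A \emph{cellular diagonal} of a polytope~$P$ replaces the map $z \mapsto (z,z)$ by a homotopic map whose image is a union of faces of~$P \times P$. When the faces of a family of polytopes are products of smaller members, one looks for \emph{operadic} diagonals, which are compatible with these products. For the permutahedra, operahedra and multiplihedra, they give respectively a coproduct on the double cobar construction~\cite{SU}, a tensor product of homotopy operads~\cite{LA}, and a tensor product of $\Ainf$-morphisms~\cite{LM}.

Two such diagonals are known for the permutahedra, up to exchanging the factors. The $\SU$ diagonal was defined on cellular chains by S.~Saneblidze and R.~Umble~\cite{SU}. The $\LA$ diagonal of G.~Laplante-Anfossi~\cite{LA} is \emph{geometric}: it is obtained by intersecting the normal fan with a generic translate of itself, following~\cite{BS, FS, MTTV}. In~\cite{DLPS}, B.~Delcroix-Oger, G.~Laplante-Anfossi, V.~Pilaud and K.~Stoeckl proved that the $\SU$ diagonal is geometric too, that geometric diagonals of~$\Perm(n)$ have $2(n+1)^{n-2}$ facets, and that $\LA$, $\SU$ and their opposites are the only operadic geometric diagonals.

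These results leave open whether there are shorter formulas, or other operadic formulas of the same length, which do not come from a translation vector. The question goes back to~\cite[Sect.~3]{SU}, where uniqueness is asserted without proof for a diagonal that is compatible with the projection to the cube and has a minimal number of terms. It was pointed out in~\cite[Sect.~5.2]{DLPS} that the $\LA$ diagonal contradicts this uniqueness. To our knowledge, neither the minimal number of terms nor the diagonals attaining it had been determined. We determine both, and classify the operadic ones.

\subsection*{Part~\ref{part:tight}. Tight diagonals}

A \emph{tight diagonal} of~$P$ is a union of faces of~$P \times P$ that the sum map sends bijectively onto~$2P$. In the language of fiber polytopes~\cite{BS}, geometric diagonals are the tight \emph{coherent} sections, and we drop coherence. We show that a tight diagonal passes to all Minkowski summands of~$P$. For the polytopes considered here, this gives three rules on two-colored cycles (Proposition~\ref{prop:cycles}), which replace the linear inequalities on the translation vector.

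These tools have well-known relatives. Lemma~\ref{lem:lift} adapts the pseudomanifold criterion for polyhedral subdivisions~\cite[Sect.~4.5]{DRS}. The rules on cycles are analogues of the Bohne--Dress description of zonotopal tilings~\cite{RZ}, of the compatibility condition of A.~Postnikov~\cite[Sect.~12]{Pos}, and of the matching ensembles of S.~Oh and H.~Yoo~\cite{OY}. A classification of order-invariant subdivisions, for a different family of polytopes, was obtained by R.~Ehrenborg, G.~Hetyei and M.~Readdy~\cite{EHR}.

\subsection*{Part~\ref{part:perm}. Diagonals of permutahedra}

We first find the minimal number of terms.

\begin{theorem*}[Theorem~\ref{thm:minimal}]
Over any nonzero commutative ring, a diagonal on the cellular chains of~$\Perm(n)$ has at least $2(n+1)^{n-2}$ terms on the top cell. Equality holds if and only if these terms are the suitably oriented facets of a tight diagonal.
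\end{theorem*}

Minimal diagonals are far more numerous than geometric ones. For $n = 2k$ there are at least~$2^{k!(k-1)!}$ of them, while at most~$3^{n^2}$ are geometric (Proposition~\ref{prop:flips}). Our main result says that the operadic property eliminates all the new ones.

\begin{theorem*}[Theorem~\ref{thm:perm} and Corollary~\ref{cor:perm}]
Over any nonzero commutative ring, the permutahedra have exactly four operadic families of minimal diagonals: $\LA$, $\SU$ and their opposites. The same holds for families defined only up to~$\Perm(N)$, for any odd~$N \ge 5$.
\end{theorem*}

The hypotheses are needed. The finite statement is false for even~$N$. Without minimality there are infinitely many operadic diagonals, even if all their terms are required to be intervals of the weak order (Proposition~\ref{prop:nonminimal}).

\subsection*{Part~\ref{part:higher}. Operahedra and multiplihedra}

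The other two families behave differently.

\begin{theorem*}[Theorems~\ref{thm:operahedra}, \ref{thm:three} and~\ref{thm:infinite}]
The numbers of operadic diagonals that respect the natural order on the vertices are as follows.
\begin{center}
\begin{tabular}{c|c|c}
& geometric & tight \\
\hline
permutahedra & $2$, by \cite{DLPS} & $2$ \\
operahedra & $2$, by \cite{DLPS} & $2$ \\
multiplihedra & $3$ & infinitely many
\end{tabular}
\end{center}
\end{theorem*}

The entry~$3$ corrects the count of two stated in~\cite[Sect.~7.1]{DLPS}, see Remark~\ref{rem:correction}. We do not classify the tight operadic diagonals of the multiplihedra.

\part{Tight diagonals}
\label{part:tight}

In this part, we compare tight diagonals with diagonals on cellular chains (Section~\ref{sec:tight}), and translate the outcome into rules on cycles (Section~\ref{sec:cycles}).

\section{Tight diagonals of polytopes}
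\label{sec:tight}

\subsection{Tight, geometric and chain diagonals}

Let $P$ be a $d$-dimensional polytope. We write $P^x$ for the face of~$P$ maximizing~$\langle x, \cdot \rangle$, and $s(p,q) := p+q$ for the sum map. A face $A \times B$ of~$P \times P$ is \defn{transversal} if $s$ is injective on it.

\begin{definition}
A \defn{tight diagonal} of~$P$ is a union~$K$ of faces of~$P \times P$ such that $s : K \to 2P$ is a bijection. Its \defn{cells} are the faces of~$P \times P$ contained in~$K$, and its \defn{facets} are its $d$-dimensional cells. Its \defn{opposite}~$K^\op$ is obtained by exchanging the two factors.
\end{definition}

Three facts follow at once. A tight diagonal is the union of its facets. Its restriction $K|_F := K \cap (F \times F)$ to a face~$F$ is a tight diagonal of~$F$. No tight diagonal strictly contains another. Moreover, $z \mapsto (s|_K)^{-1}(2z)$ is a cellular diagonal in the sense of~\cite[Sect.~4.1]{DLPS}.

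For a vector~$v$, set
\[
K_v := \bigcup_x P^x \times P^{x+v}.
\]
This is the set of points~$(p,q)$ which maximize~$\langle v, q \rangle$ in their fiber of~$s$. The polytopes $P^x + P^{x+v}$ form a subdivision of~$2P$, and the part of~$K_v$ lying over $P^x + P^{x+v}$ is $P^x \times P^{x+v}$, see~\cite{BS} and~\cite[Sect.~1]{LA}. For generic~$v$, the set~$K_v$ is tight. These are the \defn{geometric diagonals}.

\begin{definition}
Let $C_*(P)$ be the cellular chain complex with coefficients in a nonzero commutative ring~$\Bbbk$. A \defn{chain diagonal} is a chain map $\Delta : C_*(P) \to C_*(P) \otimes C_*(P)$ such that $\Delta(F) \in C_*(F) \otimes C_*(F)$ for each face~$F$, and $\Delta(p) = p \otimes p$ for each vertex~$p$. Writing $\Delta(P) = \sum c(A,B) \, A \otimes B$, its \defn{terms} are the faces~$A \times B$ with~$c(A,B) \ne 0$.
\end{definition}

Fix orientations of all faces. When $\dim A + \dim B = d$, let $\varepsilon(A,B) \in \{0, \pm 1\}$ be the sign of the determinant of~$s$ on~$A \times B$. It is nonzero exactly when $A \times B$ is transversal. The cellular map defined by a tight diagonal~$K$ induces a chain diagonal~$\Delta_K$, and $\Delta_K(P) = \sum \varepsilon(A,B) \, A \otimes B$, where the sum runs over the facets of~$K$.

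\subsection{Deformations}

A \defn{deformation} of~$P$ is a polytope~$Q$ whose normal fan coarsens that of~$P$. For a face~$A = P^x$, the face $A[Q] := Q^x$ depends only on~$A$. For a union~$K$ of faces of~$P \times P$ and two deformations~$Q, R$, let $K[Q,R]$ be the union of the $A[Q] \times B[R]$ for~$A \times B \subseteq K$. We call $A[Q] + B[R]$ the \defn{tile} of~$A \times B$.

\begin{lemma}
\label{lem:degree}
Let $\Delta$ be a chain diagonal, and let $Q, R$ have the same normal fan as~$P$. For almost every~$z \in Q+R$, we have $\sum c(A,B) \, \varepsilon(A,B) = 1$, where the sum runs over the terms whose tile contains~$z$.
\end{lemma}

\begin{proof}
We use polyhedral chains, that is, combinations of oriented polytopes modulo subdivision. The pushforward~$s_\#$ kills the polytopes whose dimension drops, and commutes with the boundary. View $\Delta(F)$ as a chain of~$Q \times R$. We claim that $s_\# \Delta(F) = F[Q+R]$ for every face~$F$. This is clear for vertices. If $\dim F \ge 1$, both sides have the same boundary by induction. Their difference is thus a polyhedral cycle of top dimension in the affine span of~$F[Q+R]$, so it vanishes. The case $F = P$ is the statement.
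\end{proof}

\begin{lemma}
\label{lem:lift}
In the situation of Lemma~\ref{lem:degree}, assume that all terms are transversal and that their tiles have disjoint interiors. Let $K$ be the union of the terms. Then $s(K[Q,R]) = Q+R$, and
\[
|w - w'| \le L \, |s(w) - s(w')| \qquad \text{for all } w, w' \in K[Q,R],
\]
where the constant~$L$ does not depend on~$Q$ and~$R$.
\end{lemma}

\begin{proof}
The tiles cover~$Q+R$ by Lemma~\ref{lem:degree}. On each term, $s$ has an affine inverse whose linear part does not depend on~$Q$ and~$R$. Let $L$ bound the norms of these linear parts.

By density, we may assume that $s(w)$ and~$s(w')$ lie on no hyperplane spanned by a facet of a tile, and that the segment between them avoids the faces of codimension at least~$2$ of all tiles. Follow this segment. Suppose that it leaves the tile of a term through the tile of a facet~$G$ of this term. This happens in the interior of~$Q+R$, so $G$ lies in no~$F \times F$ with~$F \ne P$. Hence $G$ has coefficient zero in $\Delta(\partial P) = \partial \Delta(P)$, and must be a facet of a second term. As interiors are disjoint, the tile of this second term lies on the other side, and the segment enters it. The segment therefore lifts to a continuous path in~$K[Q,R]$ starting at~$w$, of length at most $L \, |s(w)-s(w')|$. This path ends at~$w'$, since $s(w')$ lies in a single tile.
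\end{proof}

\begin{proposition}
\label{prop:transfer}
If $K$ is a tight diagonal and $Q, R$ are deformations of~$P$, then $s : K[Q,R] \to Q+R$ is a bijection.
\end{proposition}

\begin{proof}
For~$\eta > 0$, the polytopes $Q + \eta P$ and $R + \eta P$ have the same normal fan as~$P$. Lemma~\ref{lem:degree}, applied to~$\Delta_K$ over~$\Z$, shows that the corresponding tiles have disjoint interiors. Thus Lemma~\ref{lem:lift} applies. Since $A[Q + \eta P] = A[Q] + \eta A$, both of its conclusions pass to the limit~$\eta \to 0$.
\end{proof}

In particular, tight diagonals, seen as sets of pairs of faces, depend only on the normal fan. From now on we identify polytopes with the same normal fan.

\section{Cycles in tight diagonals}
\label{sec:cycles}

\subsection{Interval systems}

\begin{definition}
An \defn{interval system} on a finite set~$V$ of \defn{labels} assigns to each pair $\{i,j\} \subseteq V$ a set $S_{ij} \subseteq V$ containing~$i$ and~$j$, so that $S_{kl} \subseteq S_{ij}$ for all distinct~$k, l \in S_{ij}$. It is \defn{transitive} if moreover $S_{ik} \subseteq S_{ij} \cup S_{jk}$ for all distinct~$i,j,k$. Its polytope is the Minkowski sum $P := \sum \Sigma_{ij}$ of the simplices $\Sigma_{ij} := \operatorname{conv}\{e_k \mid k \in S_{ij}\}$.
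\end{definition}

\begin{example}
\label{ex:trees}
Let $V$ be the set of internal edges of a rooted planar tree~$t$, ordered by depth-first traversal from left to right. Let $S_{ij}$ be the shortest path of edges containing~$i$ and~$j$. This system is transitive, and its polytope has the normal fan of the \defn{operahedron}~$P_t$ of~\cite[Sect.~2]{LA}. The facets of~$P_t$ are the products $P_U \times P_{t/U}$, for the nonempty connected sets of edges~$U \ne V$. If all $n$ edges are adjacent to the root (a \defn{corolla}), then $S_{ij} = \{i,j\}$ and $P_t$ is the \defn{permutahedron}~$\Perm(n)$. If $t$ is a linear tree, then $S_{ij} = [i,j]$ and $P_t$ is the \defn{associahedron}~$\Asso(n)$.
\end{example}

\begin{example}
\label{ex:mult}
Let $V = \{1 < \dots < n < *\}$, with $S_{ij} = [i,j]$ for $i < j$ in~$[n]$, and $S_{i*} = \{i,*\}$. The polytope has the normal fan of the $n$-dimensional \defn{multiplihedron}~$\Mult(n)$, see~\cite{AD, CP}. Forgetting the coordinate~$*$ gives the normal fan of Forcey's realization~\cite[Sect.~1]{LM}. We normalize linear forms by~$x_* = 0$. There are two kinds of facets:
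\begin{itemize}
\item $\Asso(I) \times \Mult([n] \ssm I)$ for an interval~$I$ of~$[n]$, obtained when $x_I \to -\infty$;
\item $\Asso(U) \times \prod_I \Mult(I)$ for $\varnothing \ne U \subseteq [n]$, where $I$ runs over the maximal intervals of~$[n] \ssm U$, obtained when $x_U \to +\infty$.
\end{itemize}
\end{example}

\begin{definition}
A choice of a tight diagonal for each permutahedron, operahedron or multiplihedron is \defn{operadic} if its restriction to each facet is the product of the diagonals of the factors, labels being identified by increasing bijections. It \defn{respects the order} if on each edge it agrees with~$K_v$ for strictly decreasing~$v$.
\end{definition}

For geometric diagonals these are the notions of~\cite{DLPS}, the order being respectively the weak, generalized Tamari and Tamari-type order. As there, the diagonal of~$P_t$ depends only on the tree of internal edges. All strictly decreasing vectors give the same diagonal of~$\Asso(n)$, the \defn{magical} one, see~\cite[Thm.~2]{MTTV} and~\cite[Ex.~1.21]{LA}. For the multiplihedra we only consider families that respect the order, and we equip the associahedral factors with this diagonal.

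\subsection{Three rules on cycles}

Let $P$ be the polytope of an interval system. An arc $i \to j$ \defn{holds} in a face~$A$ if $e_j \in A[\Sigma_{ij}]$. For $A = P^x$, this says that $x_j$ is the maximum of~$x$ on~$S_{ij}$. A set~$\Gamma$ of red arcs $i \rto j$ and blue arcs $i \bto j$ holds in $A \times B$ if its red arcs hold in~$A$ and its blue arcs hold in~$B$. It \defn{occurs} in~$K$ if it holds in a cell of~$K$. Its \defn{support} is the union of the~$S_{ij}$ over its arcs.

A \defn{cycle}~$\gamma$ is a directed cycle on distinct labels that uses both colors. Its \defn{reverse}~$\bar\gamma$ has the opposite arcs with the same colors. Its \defn{weight} for a vector~$v$ is
\[
v(\gamma) := \sum_{i \bto j} (v_j - v_i) = \sum_{i \in I} v_i - \sum_{j \in J} v_j .
\]
Here $I$ is the set of labels entered in blue and left in red, and $J$ is the set of labels entered in red and left in blue. These sets are disjoint, nonempty and of equal size. We call any such pair~$(I,J)$ \defn{balanced}.

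A \defn{tie} of~$A$ is a pair~$\{i,j\}$ such that both $i \to j$ and $j \to i$ hold in~$A$. The corresponding vectors $e_i - e_j$ span the direction of~$A$. Hence $A \times B$ is transversal if and only if there is no cycle made of red ties of~$A$ and blue ties of~$B$. In $P^x \times P^{x+v}$ such a cycle has weight zero, so $K_v$ is tight as soon as no balanced pair has weight zero.

\begin{proposition}
\label{prop:cycles}
Let $K$ be a tight diagonal of~$P$.
\begin{enumerate}[(1)]
\item A cycle and its reverse do not both occur in~$K$. If $S_{ij} = \{i,j\}$ for all arcs of the cycle, then one of them occurs.
\item If $\Gamma$ and~$\Gamma'$ occur in~$K$ and their supports share at most one label, then $\Gamma \cup \Gamma'$ occurs in~$K$.
\item If $K_v$ is tight, then $K = K_v$ if and only if $v(\gamma) \ge 0$ for every cycle~$\gamma$ occurring in~$K$.
\end{enumerate}
\end{proposition}

\begin{proof}
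Let $Q_\Gamma$ and~$R_\Gamma$ be the sums of the simplices~$\Sigma_{ij}$ over the red and over the blue arcs of~$\Gamma$, and put $w_\Gamma := \big( \sum_{i \rto j} e_j, \sum_{i \bto j} e_j \big)$. A sum of points maximizes a linear form on a Minkowski sum if and only if each summand does. Hence $\Gamma$ holds in~$A \times B$ if and only if $w_\Gamma \in A[Q_\Gamma] \times B[R_\Gamma]$.

(1) The points $w_\gamma$ and~$w_{\bar\gamma}$ of~$Q_\gamma \times R_\gamma$ are distinct, since $\gamma$ changes color somewhere, and they have the same sum. By Proposition~\ref{prop:transfer}, at most one lies in~$K[Q_\gamma, R_\gamma]$. If all the~$\Sigma_{ij}$ are segments, then $Q_\gamma \times R_\gamma$ is a parallelepiped, and the fiber of~$s$ through~$w_\gamma$ is its long diagonal~$[w_\gamma, w_{\bar\gamma}]$. The union of faces~$K[Q_\gamma, R_\gamma]$ meets this diagonal in exactly one point, which must be an endpoint.

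(2) By Proposition~\ref{prop:transfer} for $Q_\Gamma + Q_{\Gamma'}$ and $R_\Gamma + R_{\Gamma'}$, there are a cell~$A \times B$ of~$K$ and points $w \in A[Q_\Gamma] \times B[R_\Gamma]$ and $w' \in A[Q_{\Gamma'}] \times B[R_{\Gamma'}]$ with $s(w) + s(w') = s(w_\Gamma) + s(w_{\Gamma'})$. The vector $s(w) - s(w_\Gamma) = s(w_{\Gamma'}) - s(w')$ has coordinate sum zero and is supported on both supports, so it vanishes. Injectivity in Proposition~\ref{prop:transfer} gives $w = w_\Gamma$ and~$w' = w_{\Gamma'}$.

(3) For a face~$A \times B$, consider the system
\[
x_i \le x_j \ \text{ if $i \to j$ holds in~$A$}, \qquad x_i + v_i \le x_j + v_j \ \text{ if $i \to j$ holds in~$B$}.
\]
If $A \times B \subseteq P^x \times P^{x+v}$, then $x$ is a solution. Conversely, let $x$ be a solution. If $e_j \in A[\Sigma_{kl}]$, then $i \to j$ holds in~$A$ for all other $i \in S_{kl}$, as $S_{ij} \subseteq S_{kl}$. So $e_j$ maximizes~$x$ on~$\Sigma_{kl}$. Thus $A \subseteq P^x$, and likewise $B \subseteq P^{x+v}$.

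A system of difference constraints is solvable if and only if no directed cycle has negative total, and monochromatic cycles have total zero here. So $K \subseteq K_v$ if and only if all cycles occurring in~$K$ have nonnegative weight.
\end{proof}

\subsection{Alternating cycles}

In a transitive system, the arcs holding in a face form a transitive relation. Consecutive arcs of the same color can then be merged without changing the weight, so Proposition~\ref{prop:cycles}\,(3) need only be checked on the \defn{alternating cycles}
\[
(a_1, b_1, \dots, a_k, b_k) := \big( a_1 \rto b_1 \bto a_2 \rto \cdots \rto b_k \bto a_1 \big).
\]
The weight of this cycle is $\sum v_{a_i} - \sum v_{b_i}$. Rotating the word by two letters does not change the cycle, and reversing the word reverses the cycle.

\begin{lemma}[Gluing]
\label{lem:glue}
Let $K$ be a tight diagonal for a transitive system, let $p, q$ be words of odd length, and let $c$ be a label. If the cycles $(p,c)$ and~$(c,q)$ occur in~$K$ and their supports share only~$c$, then $(p,q)$ occurs in~$K$.
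\end{lemma}

\begin{proof}
By Proposition~\ref{prop:cycles}\,(2), both cycles hold in a common cell. There, red arcs lead from the last letter of~$p$ through~$c$ to the first letter of~$q$, and blue arcs lead from the last letter of~$q$ through~$c$ to the first letter of~$p$. Conclude by transitivity.
\end{proof}

\begin{lemma}[Heredity]
\label{lem:heredity}
In an operadic family of diagonals of the permutahedra or operahedra, a cycle that occurs for a contraction of a tree~$t$ also occurs for~$t$.
\end{lemma}

\begin{proof}
It suffices to contract one edge~$e$. The facet of~$P_t$ obtained when $x_e \to -\infty$ is~$P_{t/e}$, and the intervals of~$t/e$ are the sets~$S_{ij} \ssm \{e\}$. So an arc that holds in a face of~$P_{t/e}$ holds in the corresponding face of~$P_t$.
\end{proof}

\part{Diagonals of permutahedra}
\label{part:perm}

In this part, we identify the minimal chain diagonals of~$\Perm(n)$ (Section~\ref{sec:minimal}), and then classify the operadic ones (Section~\ref{sec:operadic}).

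\section{Minimal diagonals}
\label{sec:minimal}

Faces of~$\Perm(n)$ are ordered partitions of~$[n]$, and the direction of a face is spanned by the $e_i - e_j$ with $i,j$ in a common block. A face $A \times B$ of dimension~$n-1$ is therefore transversal if and only if the underlying pair~$(\pi,\pi')$ of unordered partitions is a \defn{partition tree}, meaning that its intersection graph is a tree. We then say that $A \times B$ \defn{lies over}~$(\pi,\pi')$. By~\cite[Sect.~4.3]{DLPS}, there are $2(n+1)^{n-2}$ partition trees, and in $n \binom{n-1}{k} (n-k)^{k-1} (k+1)^{n-k-2}$ of them $\pi$ has $n-k$ blocks.

\begin{theorem}
\label{thm:minimal}
Let $\Delta$ be a chain diagonal of~$P = \Perm(n)$ over~$\Bbbk$. Then $\Delta$ has a term over each partition tree. In particular, it has at least
\[
n \binom{n-1}{k} (n-k)^{k-1} (k+1)^{n-k-2}
\]
terms of bidegree $(k, n-1-k)$, and at least $2(n+1)^{n-2}$ terms in total. It has exactly $2(n+1)^{n-2}$ terms if and only if $\Delta(P) = \Delta_K(P)$ for a tight diagonal~$K$.
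\end{theorem}

\begin{proof}
Translate~$P$ so that it is centered at the origin, and fix a partition tree~$(\pi,\pi')$. Choose forests $T$ and~$T'$ on~$[n]$ whose components are the blocks of~$\pi$ and~$\pi'$. Together they form a spanning tree. Let $Q$ and~$R$ be the sums of the segments $[e_i,e_j]$ over the edges of~$T$ and of~$T'$. Then $Q+R$ is a parallelepiped of dimension~$n-1$.

For each term, $A[Q] + B[R]$ is a face of this parallelepiped. It is the whole parallelepiped if and only if $\pi$ refines the partition of~$A$ and $\pi'$ refines that of~$B$. By dimension, this means that $A \times B$ lies over~$(\pi,\pi')$. For small~$\eta > 0$, a small ball around the center of~$Q+R$ is thus contained in the tile $A[Q+\eta P] + B[R+\eta P]$ if $A \times B$ lies over~$(\pi,\pi')$, and is disjoint from it otherwise. Lemma~\ref{lem:degree} gives
\begin{equation}
\label{eq:one}
\sum_{A \times B \text{ over } (\pi,\pi')} c(A,B) \, \varepsilon(A,B) = 1 .
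\end{equation}
This proves the lower bounds. Applied to~$\Delta_K$ over~$\Z$, it also shows that a tight diagonal has exactly one facet over each partition tree.

Assume now that $\Delta$ has exactly $2(n+1)^{n-2}$ terms. Then all of them are transversal, there is one over each partition tree, and $c(A,B) = \varepsilon(A,B)$ by~\eqref{eq:one}. The tiles $A+B$ cover~$2P$ by Lemma~\ref{lem:degree}. The volume of~$A+B$ depends only on the partition tree, so the volumes add up to the same total as for a geometric diagonal, namely the volume of~$2P$. The tiles thus have disjoint interiors, and the union of the terms is tight by Lemma~\ref{lem:lift}.
\end{proof}

We call $\Delta$ \defn{minimal} in the equality case. A face coherent cellular diagonal, in the sense of~\cite[Sect.~4.1]{DLPS}, induces a chain diagonal whose terms are facets of its image. So this image also has at least $2(n+1)^{n-2}$ facets, with equality only if it is tight.

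\section{Operadic diagonals}
\label{sec:operadic}

\subsection{The classification}

The $\LA$ and~$\SU$ diagonals are the~$K_v$ for $v_i = 2^{-i}$ and $v_i = -2^i$ respectively. A balanced pair $(I,J)$ has positive weight for~$\LA$ if and only if $\min(I \cup J) \in I$, and for~$\SU$ if and only if $\max(I \cup J) \in J$. These two families and their opposites are operadic, they are pairwise distinct from~$n = 4$ on, and only $\LA$ and~$\SU$ respect the order~\cite[Sect.~5]{DLPS}.

\begin{theorem}
\label{thm:perm}
Let $N \ge 5$ be odd, or let $N = \infty$. The only operadic families $(K_n)_{n \le N}$ of tight diagonals of the permutahedra are $\LA$, $\SU$ and their opposites.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:cycles}\,(1), exactly one of $\gamma$ and~$\bar\gamma$ occurs, for each cycle~$\gamma$. Together with Lemma~\ref{lem:heredity}, this shows that the occurrence of a cycle depends only on the relative order of its labels, and not on~$n$. Note also that $(a_1, b_1, \dots, a_k, b_k)$ occurs in~$K_n$ if and only if $(b_1, a_2, \dots, b_k, a_1)$ occurs in~$K_n^\op$. Passing to the opposite family if necessary, we assume that $(a,b)$ occurs for all~$a < b$.

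\smallskip
\emph{Step 1. The cycle $\alpha := (1,2,4,3)$ occurs if and only if $\beta := (1,3,4,2)$ does.}
We work in~$K_5$. If $\beta$ occurs, so does $(1,3,5,2)$. Gluing it with~$(2,4)$ by Lemma~\ref{lem:glue} gives $(1,3,5,4)$, which has the relative order of~$\alpha$. If $\alpha$ occurs, so does $(1,2,5,3) = (5,3,1,2)$. Gluing it with~$(2,4)$ gives $(5,3,1,4) = (1,4,5,3)$, which has the relative order of~$\beta$.

\smallskip
\emph{Step 2. If $\alpha$ and~$\beta$ occur, then the family is~$\LA$.}
We show by induction on~$k$, for $2k \le N$, that $(a_1, b_1, \dots, a_k, b_k)$ occurs whenever $a_1$ is its smallest label. This holds for~$k = 1$.

For~$k = 2$, consider a cycle $(1,b,a,b')$ on~$[4]$. The cycle $(1,b,5,b') = (5,b',1,b)$ has the relative order of~$\alpha$ or~$\beta$, so it occurs. Gluing $(a,5)$ with it gives $(a,b',1,b) = (1,b,a,b')$.

For~$k \ge 3$, we have $2k+1 \le N$ since $N$ is odd or infinite. We can thus relabel the cycle in~$[2k+1]$ so that $a_1 = 1$ and the label~$2$ is unused. The cycles $(1, b_1, a_2, 2)$ and $(2, b_2, a_3, \dots, a_k, b_k)$ occur by induction. Gluing them gives the desired cycle.

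We have shown that every alternating cycle of positive weight for~$\LA$ occurs. By Proposition~\ref{prop:cycles}\,(1), none of negative weight does. By Proposition~\ref{prop:cycles}\,(3), each~$K_n$ is the $\LA$ diagonal.

\smallskip
\emph{Step 3. If $\alpha$ does not occur, then the family is~$\SU$.}
In this case $\bar\alpha = (3,4,2,1)$ occurs. Let $K'_n$ be obtained from~$K_n^\op$ by the relabeling $i \mapsto n+1-i$. This is again an operadic family. The cycles $(1,2)$ and $(3,4,2,1)$ become $(1,2)$ and $(1,3,4,2) = \beta$, so $K'$ is~$\LA$ by Steps~1 and~2. The involution $K \mapsto K'$ sends $K_v$ to~$K_{v'}$ with $v'_i = -v_{n+1-i}$, so it exchanges $\LA$ and~$\SU$.
\end{proof}

A family of chain diagonals of the permutahedra is \defn{operadic}, or comultiplicative~\cite{SU}, if its value on each face $U_1 | \cdots | U_k$ is the product of its values on the factors~$\Perm(\# U_i)$. Such a family is determined by its values on the top cells.

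\begin{corollary}
\label{cor:perm}
Over any nonzero commutative ring, there are exactly four operadic families of minimal chain diagonals of the permutahedra. They are induced by $\LA$, $\SU$ and their opposites. The same holds for families indexed by~$n \le N$, for any odd~$N \ge 5$.
\end{corollary}

\begin{proof}
These four families are operadic, minimal, and have distinct sets of terms. Conversely, consider an operadic minimal family, and let $K_n$ be the tight diagonals given by Theorem~\ref{thm:minimal}. Let $F = \Perm(p) \times \Perm(q)$ be a facet of $P = \Perm(n)$, and let $G$ be a facet of~$K_p \times K_q$. Then $G$ has coefficient~$\pm 1$ in~$\Delta(F)$. Since $s(G)$ spans~$2F$, the face~$G$ appears in~$\Delta(F')$ for no other facet~$F'$. Hence $G$ appears in $\Delta(\partial P) = \partial \Delta(P)$, and is a cell of~$K_n$. So $K_p \times K_q \subseteq K_n|_F$, and equality holds as both are tight. Theorem~\ref{thm:perm} now applies.
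\end{proof}

\subsection{Optimality of the hypotheses}

We first show that most tight diagonals are not geometric, and that the parity of~$N$ matters.

\begin{proposition}
\label{prop:flips}
For $n = 2k \ge 4$, at least $2^{k!(k-1)!}$ tight diagonals of~$\Perm(n)$ agree with the $\LA$ diagonal on all proper faces. In particular, Theorem~\ref{thm:perm} fails for every even~$N \ge 4$. On the other hand, $\Perm(n)$ has at most~$3^{n^2}$ geometric diagonals.
\end{proposition}

\begin{proof}
Let $I_0 := \{1, k+2, \dots, 2k\}$ and $J_0 := \{2, \dots, k+1\}$. Set $v_i := 2^{-i}$ for~$i \ge 2$, and choose~$v_1$ so that $(I_0,J_0)$ has weight zero. Among the balanced pairs with~$1 \in I$, the pair $(I_0,J_0)$ is the unique maximizer of $\sum_{j \in J} v_j - \sum_{i \in I \ssm \{1\}} v_i$. So all other balanced pairs have the same sign as for~$\LA$, apart from~$(J_0,I_0)$. In particular, $K_v$ agrees with~$\LA$ on proper faces.

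There are $k!(k-1)!$ alternating cycles with $I = I_0$ and~$J = J_0$. For each of them, there is a unique~$x$, up to an additive constant, such that all its arcs are ties of $C := P^x \times P^{x+v}$. There is no further tie in~$C$, since it would create a shorter cycle of weight zero. So $C$ is a parallelepiped of dimension~$n$, and the kernel of~$s$ on~$C$ is the direction of a long diagonal. All other faces $P^x \times P^{x+v}$ are transversal.

The facets of~$C$ containing a given end of this long diagonal map bijectively onto~$s(C)$. Over the boundary of~$s(C)$, the fibers of~$C$ are single points. In~$K_v$ we may therefore replace each~$C$, independently, by either of these two unions of facets. Each choice gives a tight diagonal, and distinct choices give distinct ones. The failure of Theorem~\ref{thm:perm} follows, since $2^{k!(k-1)!} \ge 4$ and all these diagonals respect the order.

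Finally, a geometric diagonal is determined by a region of an arrangement of fewer than~$3^n$ hyperplanes in~$\R^n$, by Proposition~\ref{prop:cycles}\,(3). There are at most~$3^{n^2}$ such regions.
\end{proof}

All cells $A \times B$ of the $\LA$ and~$\SU$ diagonals satisfy $\max A \le \min B$ in the weak order~\cite[Prop.~1.17]{LA}. This property cannot replace minimality.

\begin{proposition}
\label{prop:nonminimal}
Over~$\Z$, there are infinitely many operadic families of chain diagonals of the permutahedra whose terms all satisfy $\max A \le \min B$.
\end{proposition}

\begin{proof}
Let $W_n$ be the complex of faces $A \times B$ of $\Perm(n) \times \Perm(n)$ with $\max A \le \min B$. Fix~$A$. The faces~$B$ allowed are those whose relatively open normal cone lies in the open convex cone cut out by the inversions of~$\max A$. They form the complex dual to the decomposition of this cone by the braid arrangement, which is contractible. Filtering by~$\dim A$ shows that $W_n$ has the homology of~$\Perm(n)$, so it is acyclic.

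The $\LA$ and~$\SU$ diagonals agree for~$n \le 3$ and differ for~$n = 4$. For~$m \in \Z$, take $m \Delta_\LA + (1-m) \Delta_\SU$ for~$n \le 4$. For~$n \ge 5$, the operadic property defines $\Delta$ inductively on the proper faces of $P = \Perm(n)$. Then $\Delta(\partial P)$ is a cycle of positive degree in~$W_n$, and we let $\Delta(P)$ be any chain of~$W_n$ with this boundary.
\end{proof}

\part{Operahedra and multiplihedra}
\label{part:higher}

Through cellular chains, an operadic tight diagonal gives a universal formula for the tensor product of homotopy operads or of $\Ainf$-morphisms, as in~\cite{LA, LM}. In this part, we show that tight diagonals bring no new formula in the first case (Section~\ref{sec:operahedra}), and infinitely many in the second (Section~\ref{sec:multiplihedra}).

\section{Operahedra}
\label{sec:operahedra}

The depth-first order on edges is compatible with subtrees and contractions. So the vectors $v_i = 2^{-i}$ and $v_i = -2^i$ define two operadic families on the operahedra, again called $\LA$ and~$\SU$.

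\begin{theorem}
\label{thm:operahedra}
The operahedra have exactly eight operadic families of tight diagonals, all of them geometric. Exactly two respect the order, namely $\LA$ and~$\SU$.
\end{theorem}

\begin{proof}
There are two trees with two edges, the corolla and the linear tree, and each has two tight diagonals. Taking opposites changes both choices, while reflecting all trees changes only that of the corolla. It thus suffices to show that an operadic family~$(K_t)$ which respects the order is $\LA$ or~$\SU$.

By Theorem~\ref{thm:perm}, its restriction to corollas is $\LA$ or~$\SU$. We compute weights with the corresponding vector. Their signs depend only on the relative order of the labels. By Proposition~\ref{prop:cycles}\,(3), we must show that no alternating cycle $\gamma = (a_1, b_1, \dots, a_k, b_k)$ of negative weight occurs in~$K_t$. Suppose that one does.

Enlarge~$t$ to a tree~$T$ by adding pendant edges. For each~$a_i$, add an edge~$a'_i$ as the sibling immediately to the left of~$a_i$. Then, for each~$b_i$, add an edge~$b'_i$ as the leftmost child of~$b_i$. In the depth-first order, $a'_i$ immediately precedes~$a_i$ and $b'_i$ immediately follows~$b_i$. So $\gamma' := (a'_1, b'_1, \dots, a'_k, b'_k)$ has the same relative order as~$\gamma$.

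By Lemma~\ref{lem:heredity}, the cycle~$\gamma$ occurs in~$K_T$. So do the cycles $(a'_i, a_i)$ and~$(b_i, b'_i)$, by contracting all other edges. Their supports are $\{a'_i, a_i\}$ and~$\{b_i, b'_i\}$, and a pendant edge lies in the support of a cycle only if it is one of its labels. Lemma~\ref{lem:glue} therefore lets us replace the labels of~$\gamma$ by the primed ones, one at a time. Hence $\gamma'$ occurs in~$K_T$.

On the other hand, contracting all edges of~$t$ in~$T$ leaves a corolla on the primed edges. There $\gamma'$ has negative weight, so its reverse occurs. By Lemma~\ref{lem:heredity}, this reverse also occurs in~$K_T$. This contradicts Proposition~\ref{prop:cycles}\,(1).
\end{proof}

\section{Multiplihedra}
\label{sec:multiplihedra}

\subsection{Geometric diagonals}

With~$v_* = 0$, consider the following vectors on~$\Mult(n)$. The last column says when a balanced pair $(I,J)$ of $[n] \cup \{*\}$ has positive weight.
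\begin{center}
\begin{tabular}{c|c|l}
& $v_i$ & \\
\hline
$\LA$ & $2^{-i}$ & $\min(I \cup J) \in I$ \\
$\SU$ & $2^{n+1} - 2^i$ & $\max(I \cup J) \in J$ \\
$\MX$ & $1 + 2^{-i}$ & either $* \in J$, or $* \notin I \cup J$ and $\min(I \cup J) \in I$
\end{tabular}
\end{center}
The \defn{mixed} vector~$\MX$ behaves like~$\SU$ on pairs that involve~$*$, and like~$\LA$ on the others.

\begin{theorem}
\label{thm:three}
The multiplihedra have exactly three operadic families of geometric diagonals that respect the order, namely $\LA$, $\SU$ and~$\MX$.
\end{theorem}

\begin{proof}
The restriction of~$K_v$ to a facet is the product of the diagonals given by the restrictions of~$v$ to the factors. The three vectors are strictly decreasing, and the three sign rules are preserved by increasing maps that fix~$*$. By Proposition~\ref{prop:cycles}\,(3), the three families are operadic and respect the order.

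To separate them, consider the cycles
\[
\xi := \big( * \rto 3 \bto 1 \rto 2 \bto * \big)
\qquad \text{and} \qquad
\gamma_1 := \big( * \rto 1 \bto 2 \rto 4 \bto 3 \rto * \big)
\]
on $\Mult(3)$ and~$\Mult(4)$. For $x = (v_3 - v_1, -v_2, 0)$, we have $x + v = (v_3, 0, v_3)$. All arcs of~$\xi$ except $1 \to 2$ are then ties, so $\xi$ or~$\bar\xi$ occurs in~$K_v$. For $x = (0, v_1 - v_2, 0, v_3 - v_4)$, all arcs of~$\gamma_1$ except $2 \to 4$ are ties, and the maximum of~$x$ on~$[2,4]$ is attained at $2$ or~$4$. So $\gamma_1$ or~$\bar\gamma_1$ occurs. In each case, the one that occurs has positive weight. We have $v(\xi) = v_1 - v_2 - v_3$ and $v(\gamma_1) = v_2 + v_3 - v_1 - v_4$. Thus $\LA$ contains $\xi, \bar\gamma_1$, while $\MX$ contains $\bar\xi, \bar\gamma_1$, and $\SU$ contains $\bar\xi, \gamma_1$. By Proposition~\ref{prop:cycles}\,(1), the families are distinct.

Conversely, let $(K_n)$ be operadic, geometric and order-respecting. Fix~$m$, take $N$ large, and write $K_N = K_v$. Then $v$ is strictly decreasing with~$v_* = 0$, and $K_m$ is given by the restriction of~$v$ to~$*$ and any $m$ other labels. By Ramsey's theorem, we can find $m+2$ labels of~$[N]$, renamed $0 < \dots < m+1$, which fall in one of the three cases below. In each case we restrict~$v$ to $[m] \cup \{*\}$.
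\begin{enumerate}[(a)]
\item \emph{$v_i \ge 2 v_j$ for all~$i < j$.} Then $v_i > \sum_{j > i} v_j$, and the signs are those of~$\LA$.
\item \emph{$v_0 < 2 v_{m+1}$, and $v_i - v_j \ge v_j - v_k$ for all~$i < j < k$.} Put $u_i := v_i - v_{m+1}$. Then $u_i \ge 2 u_j$ for~$i < j$, so pairs without~$*$ have the signs of~$\LA$. Also $\sum_{i \in [m]} u_i < u_0 < v_{m+1}$. If~$* \in J$, the weight is $v_{m+1} + \sum_I u_i - \sum_{J \ssm \{*\}} u_j > 0$. The signs are those of~$\MX$.
\item \emph{$v_i - v_j < v_j - v_k$ for all~$i < j < k$.} Put $u_i := v_0 - v_i$. Then $u_k > 2 u_j$ for~$j < k$, so pairs without~$*$ have the signs of~$\SU$. Also $\sum_{i \in [m]} u_i < u_{m+1} < v_0$. If~$* \in J$, the weight is $v_0 - \sum_I u_i + \sum_{J \ssm \{*\}} u_j > 0$. The signs are those of~$\SU$.
\end{enumerate}
So each~$K_m$ belongs to one of the three families. One of them is obtained for infinitely many~$m$, and then for all~$m$ by restriction to facets.
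\end{proof}

\begin{remark}
\label{rem:correction}
The count of two in~\cite[Sect.~7.1]{DLPS} is derived from the classification for permutahedra. That classification compares all subsets of labels of a given size. The facets of the multiplihedra never identify~$*$ with another label, and this leaves room for~$\MX$.
\end{remark}

\subsection{Non-geometric diagonals}

We now replace the translation $x \mapsto x+v$ by a nonlinear map. The same passage from linear to monotone relations appears in the assignment markets of G.~Demange and D.~Gale~\cite{DG}, and the injectivity argument below follows the usual comparison of two price vectors in that setting.

\begin{definition}
A sequence $\phi = (\phi_1, \dots, \phi_n)$ of increasing homeomorphisms of~$\R$ is \defn{admissible} if
\begin{enumerate}[(i)]
\item $\phi_1 > \dots > \phi_n$ pointwise, and $\phi_n(0) > 0$;
\item each~$\phi_i$ is a translation near~$-\infty$ and a translation near~$+\infty$;
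\item no composite $\phi_{i_1}^{\pm 1} \circ \dots \circ \phi_{i_r}^{\pm 1}$ with $r \ge 1$ and distinct indices fixes~$0$.
\end{enumerate}
We set $\phi(x)_i := \phi_i(x_i)$ and~$\phi(x)_* := 0$. For $P = \Mult(n)$, we put $K_\phi := \bigcup_x P^x \times P^{\phi(x)}$.
\end{definition}

\begin{proposition}
\label{prop:nonlinear}
If $\phi$ is admissible, then $K_\phi$ is a tight diagonal that respects the order. Its restriction to each facet is the product of the magical diagonal and of the diagonals given by the corresponding subsequences of~$\phi$.
\end{proposition}

\begin{proof}
\emph{Transversality.} We show that $P^x \times P^{\phi(x)}$ has no cycle of ties. Going along such a cycle through~$*$, we would apply $\phi_i$ or~$\phi_i^{-1}$ at each change of color at a label~$i \ne *$, and return from~$0$ to~$0$. There is at least one such change, so this contradicts~(iii).

A cycle of ties avoiding~$*$ can be assumed alternating, since the intervals of~$[n]$ form a transitive system. Among its labels with maximal~$x$, let $k$ be the smallest. Its red neighbor has the same value of~$x$, so it is larger than~$k$. Consider an edge $\{i,j\}$ of the cycle with $i \le k < j$. It is not blue, since $k \in S_{ij}$ and $\phi_j(x_j) < \phi_k(x_k)$. If it is red, then $x_i \ge x_k$, so~$i = k$. The cycle thus crosses the cut between $k$ and~$k+1$ exactly once, which is impossible.

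\smallskip
\emph{Injectivity.} Let $(p,q) \in P^x \times P^{\phi(x)}$ and $(p',q') \in P^{x'} \times P^{\phi(x')}$ have the same sum. Among the pairs $(x,x')$ with this property in a fixed box, choose one minimizing~$\|x - x'\|_1$. If~$x = x'$, then $(p,q) = (p',q')$ by transversality. Otherwise, by symmetry, we may assume that
\[
D := \{ i \mid x_i > x'_i \} = \{ i \mid \phi(x)_i > \phi(x')_i \}
\]
is nonempty. Note that~$* \notin D$.

Write $p = \sum p_S$ and $p' = \sum p'_S$, with one summand in each simplex of the Minkowski sum, and let $p_S(D)$ be the sum of the coordinates of~$p_S$ in~$D$. If $p'_S(D) > 0$, then $x'$ is maximal on~$S$ at some~$j \in D$. For $i \in S \ssm D$ we get $x_i \le x'_i \le x'_j < x_j$. So all maximizers of~$x$ on~$S$ lie in~$D$, and $p_S(D) = 1$. Hence $p_S(D) \ge p'_S(D)$ for all~$S$, and likewise for $q$ and~$q'$. As $p + q = p' + q'$, all these inequalities are equalities. Therefore, for each~$S$, either $p_S(D) = 0$ or all maximizers of~$x$ on~$S$ lie in~$D$. The same holds for $q_S$ and~$\phi(x)$.

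The red and blue ties inside~$D$ define two partitions of~$D$, whose intersection graph is a forest by transversality. Propagating along this forest by the maps~$\phi_i^{\pm 1}$, we can decrease all coordinates of~$x$ in~$D$ by arbitrarily small amounts, while keeping the equalities given by these ties. By the previous paragraph, $(p,q)$ remains in $P^x \times P^{\phi(x)}$. This contradicts the choice of~$(x,x')$.

\smallskip
\emph{Surjectivity.} Forget the coordinate~$*$, and let $z$ be an interior point of~$2P$. The map $\Phi(x) := P^x + P^{\phi(x)} - z$ has convex values and a closed graph. Since $\phi(x) - x$ is bounded, there is a constant~$C$ such that $\langle x, u \rangle \ge \max_{z' \in 2P} \langle x, z' - z \rangle - C$ for all~$u \in \Phi(x)$. So $\langle x, u \rangle > 0$ when $x$ is on the boundary of a large ball~$\Omega$ centered at~$0$.

Let $\rho$ be the nearest-point projection onto~$\Omega$. Apply Kakutani's fixed point theorem to $(x,u) \mapsto \{\rho(x-u)\} \times \Phi(x)$ on $\Omega \times (2P - z)$. This gives $u \in \Phi(x)$ with $x = \rho(x-u)$. If $u$ were nonzero, $x$ would lie on the boundary of~$\Omega$ with $\langle x, u \rangle < 0$. So $u = 0$ and $z \in s(K_\phi)$. As $s(K_\phi)$ is closed, it equals~$2P$.

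\smallskip
\emph{Facets.} Send $x_I$ to~$-\infty$ or $x_U$ to~$+\infty$ as in Example~\ref{ex:mult}. On these coordinates, $\phi$ becomes the translation by a strictly decreasing vector. So $K_\phi$ contains the announced product, and its restriction equals this product by tightness. Iterating, it suffices to check the order on~$\Mult(1)$, where it follows from~$\phi_i(0) > 0$.
\end{proof}

\begin{theorem}
\label{thm:infinite}
The multiplihedra have infinitely many operadic families of tight diagonals that respect the order.
\end{theorem}

\begin{proof}
A \defn{spiral} is a sequence $\sigma = (i_1, \dots, i_{2m})$ with $i_{2m-1} < \dots < i_3 < i_1 < i_2 < i_4 < \dots < i_{2m}$. Its \defn{height} is
\[
h(\sigma) := \phi_{i_{2m}}^{-1} \circ \phi_{i_{2m-1}} \circ \dots \circ \phi_{i_2}^{-1} \circ \phi_{i_1}(0).
\]
On~$\Mult(4m)$, let $\sigma$ be the spiral on $\{1, \dots, 2m\}$ and $\sigma'$ the spiral on $\{2m+1, \dots, 4m\}$. Consider the cycle
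\[
\gamma_m := \big( * \rto i_1 \bto i_2 \rto \cdots \bto i_{2m} \rto i'_{2m} \bto \cdots \rto i'_2 \bto i'_1 \rto * \big).
\]
Define $x$ by $x_{i_1} = 0$, $\phi(x)_{i_2} = \phi(x)_{i_1}$, $x_{i_3} = x_{i_2}$, and so on, and likewise along~$\sigma'$. By~(i), both $x$ and~$\phi(x)$ weakly increase along each spiral. The interval between $i_r$ and~$i_{r+1}$ is $\{i_1, \dots, i_{r+1}\}$, so all arcs of~$\gamma_m$ except $i_{2m} \to i'_{2m}$ are ties. The interval of this last arc consists of~$i_{2m}$ and the labels of~$\sigma'$. Hence $\gamma_m$ occurs in~$K_\phi$ if $h(\sigma) < h(\sigma')$, and $\bar\gamma_m$ occurs if $h(\sigma) > h(\sigma')$.

Fix~$k \ge 1$. We construct, for any~$N$, an admissible sequence of length~$N$ with the following property. For any two spirals $\sigma, \sigma'$ of length~$2m$ in~$[N]$ such that all labels of~$\sigma$ are smaller than those of~$\sigma'$,
\begin{equation}
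\label{eq:spirals}
h(\sigma) < h(\sigma') \ \text{ if } m \le k, \qquad h(\sigma) > h(\sigma') \ \text{ if } m = k+1.
\end{equation}

Let $\Lambda$ be the staircase with vertices $(-1,1), (1,1), (1,2), (2,2), \dots, (k,k), (k,k+1)$, extended at both ends by half-lines of slope~$1$. Put $\epsilon_i := 4^{-i}$, and first use $\Lambda + \epsilon_i(-1,1)$ in place of the graph of~$\phi_i$. The successive values along a spiral are
\[
0, \quad 1 + \epsilon_{i_1}, \quad 1 - \epsilon_{i_2}, \quad 2 + \epsilon_{i_3}, \quad 2 - \epsilon_{i_4}, \quad \dots
\]
So $h(\sigma) = m - \epsilon_{i_{2m}}$ for~$m \le k$. For~$m = k+1$, the last two steps use the half-lines, and
\[
h(\sigma) = k - \epsilon_{i_{2k}} + 2 \epsilon_{i_{2k+1}} - 2 \epsilon_{i_{2k+2}} \in (k + \epsilon_l, \, k + 2\epsilon_l),
\]
where $l = i_{2k+1}$ is the smallest label of~$\sigma$. This gives~\eqref{eq:spirals}.

Each of these finitely many evaluations crosses a segment or half-line transversally at an interior point. So \eqref{eq:spirals} persists when we tilt the horizontal and vertical segments of~$\Lambda$ slightly, to obtain the graph of an increasing homeomorphism~$\psi$, and set $\phi_i(t) := \psi(t + \epsilon_i) + \epsilon_i + \delta_i$ with small~$\delta_i$. Conditions (i) and~(ii) hold. Each composite in~(iii), evaluated at~$0$, is continuous in~$\delta$ and strictly monotone in each~$\delta_i$ involved. So (iii) holds outside a closed set of~$\delta$ with empty interior.

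Now fix~$M$ and take $N$ large. Color each subset of~$[N]$ of size at most~$M$ by the diagonal given by the corresponding subsequence of~$\phi$. By Ramsey's theorem, there is a subset of size~$M$ in which the color depends only on the size. By Proposition~\ref{prop:nonlinear}, this gives an operadic family~$(K_n)_{n \le M}$ that respects the order. By~\eqref{eq:spirals}, it contains $\gamma_1, \dots, \gamma_k$ and~$\bar\gamma_{k+1}$ as soon as~$M \ge 4k+4$.

Each~$\Mult(n)$ has finitely many tight diagonals, so K\H{o}nig's lemma yields an infinite operadic family with the same properties. By Proposition~\ref{prop:cycles}\,(1), different values of~$k$ give different families.
\end{proof}

\begin{thebibliography}{MTTV21}

\bibitem[AD13]{AD}
F.~Ardila and J.~Doker.
Lifted generalized permutahedra and composition polynomials.
\emph{Adv. in Appl. Math.}, 50:607--633, 2013.

\bibitem[BS92]{BS}
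L.~J. Billera and B.~Sturmfels.
Fiber polytopes.
\emph{Ann. of Math.}, 135:527--549, 1992.

\bibitem[CP22]{CP}
F.~Chapoton and V.~Pilaud.
Shuffles of deformed permutahedra, multiplihedra, constrainahedra, and biassociahedra.
arXiv:2201.06896, 2022.

\bibitem[DG85]{DG}
G.~Demange and D.~Gale.
The strategy structure of two-sided matching markets.
\emph{Econometrica}, 53:873--888, 1985.

\bibitem[DLPS23]{DLPS}
B.~Delcroix-Oger, G.~Laplante-Anfossi, V.~Pilaud, and K.~Stoeckl.
Cellular diagonals of permutahedra.
arXiv:2308.12119, version of August 2023.

\bibitem[DRS10]{DRS}
J.~A. De~Loera, J.~Rambau, and F.~Santos.
\emph{Triangulations: Structures for Algorithms and Applications}.
Springer, 2010.

\bibitem[EHR19]{EHR}
R.~Ehrenborg, G.~Hetyei, and M.~Readdy.
Classification of uniform flag triangulations of the boundary of the full root polytope of type~$A$.
arXiv:1901.07113, 2019.

\bibitem[FS97]{FS}
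W.~Fulton and B.~Sturmfels.
Intersection theory on toric varieties.
\emph{Topology}, 36:335--353, 1997.

\bibitem[LA22]{LA}
G.~Laplante-Anfossi.
The diagonal of the operahedra.
\emph{Adv. Math.}, 405:108494, 2022.

\bibitem[LM23]{LM}
G.~Laplante-Anfossi and T.~Mazuir.
The diagonal of the multiplihedra and the tensor product of $\Ainf$-morphisms.
\emph{J. \'Ec. polytech. Math.}, 10:405--446, 2023.

\bibitem[MTTV21]{MTTV}
N.~Masuda, H.~Thomas, A.~Tonks, and B.~Vallette.
The diagonal of the associahedra.
\emph{J. \'Ec. polytech. Math.}, 8:121--146, 2021.

\bibitem[OY13]{OY}
S.~Oh and H.~Yoo.
Triangulations of $\Delta_{n-1} \times \Delta_{d-1}$ and matching ensembles.
arXiv:1311.6772, 2013.

\bibitem[Pos09]{Pos}
A.~Postnikov.
Permutohedra, associahedra, and beyond.
\emph{Int. Math. Res. Not.}, (6):1026--1106, 2009.

\bibitem[RZ94]{RZ}
J.~Richter-Gebert and G.~M. Ziegler.
Zonotopal tilings and the Bohne--Dress theorem.
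\emph{Contemp. Math.}, 178:211--232, 1994.

\bibitem[SU04]{SU}
S.~Saneblidze and R.~Umble.
Diagonals on the permutahedra, multiplihedra and associahedra.
\emph{Homology Homotopy Appl.}, 6(1):363--411, 2004.

\end{thebibliography}

\end{document}
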